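\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wL}{\mathsf{L}}
\newcommand{\wH}{\mathsf{H}}
\newcommand{\Tr}{\mathbb{T}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tn}{\mathsf{n}}
\newcommand{\tg}{\mathsf{g}}
\newcommand{\tk}{\mathsf{k}}
\newcommand{\ta}{\mathsf{a}}

\title{Runtime Wires and Convergent Rewriting for Decidable Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the embedding form of the universality problem of convergent rewriting for string diagrams, and for words modulo commutations.
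A monoid is finitely presented with decidable word problem exactly when a central idempotent cuts it out of a monoid presented by a finite convergent system on two wires, one of which is a runtime. The same statement for plain words is false.
We also use a runtime to show that confluence of finite terminating rewriting systems in symmetric monoidal categories is undecidable.
\end{abstract}

\section{Introduction}

Two classical theorems describe what convergent rewriting can do on words.
Confluence of a finite terminating system is decidable \cite{knuthbendix}. However, some finitely presented monoids with decidable word problem have no finite convergent presentation \cite{squier}; this answered Jantzen's \emph{universality problem} in the negative \cite{jantzen,polybook}.
The natural next question, which goes back to the work of Bauer \cite{bauer}, allows auxiliary generators: does every such monoid at least \emph{embed} into one with a finite convergent presentation?
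The positive answers that we know of all restrict when a rule may be applied: by phases \cite{bauer}, by an ordering \cite{dmt}, or by side conditions \cite{deiss}.
String diagram rewriting \cite{burroni,lafont,bgksz2} imposes no such restriction, and enlarges the syntax instead.

\paragraph{Contributions.}
We settle both universality and the decidability of confluence for string diagrams.
Our tool is the \emph{runtime}, an extra wire that Jeffrey \cite{jeffrey} and Rom\'an \cite{roman} use to control which boxes interchange. We use it to control which \emph{rewriting steps} interchange.

\begin{itemize}
\item
We prove that string diagram rewriting is universal.
Every finitely presented monoid with decidable word problem is isomorphic to $eN$, where $N$ is presented by a finite convergent system on two wires and $e\in N$ is a central idempotent (Theorem~\ref{th:universal}). In short,
\begin{quote}
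\emph{``Decidable monoids are convergent with a runtime.''}
\end{quote}
These systems can also be read as string rewriting systems modulo the commutation of some letters.
Thus, a finitely generated semigroup has decidable word problem if and only if it embeds into a monoid with a finite convergent trace rewriting system (Corollary~\ref{cor:embedding}).

\item
We prove that confluence of finite terminating rewriting systems in free props is undecidable (Theorem~\ref{th:prop}).
Bonchi, Gadducci, Kissinger, Soboci\'nski and Zanasi \cite{bgksz3} decide it in the presence of a Frobenius structure, and for left-connected systems. For general systems they give a finite criterion, whose necessity relies on adding generators to the signature. Our result shows that this caveat cannot be removed.
\end{itemize}

Two limits should be stated at the outset. Our embeddings send the identity to $e$, so they are embeddings of semigroups. We also do not settle the embedding question for plain words, with no commutations; there, the analogue of Theorem~\ref{th:universal} fails (Corollary~\ref{cor:squier}).

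\subsection{Synopsis}
Section~\ref{sec:rewriting} fixes terminology and introduces systems on two wires.
Section~\ref{sec:universal} constructs the convergent system of a decidable monoid and proves the first main result (Theorem~\ref{th:universal}).
Section~\ref{sec:prop} proves the second (Theorem~\ref{th:prop}).
All the lemmas are proved in the Appendix.

\section{Rewriting with a Runtime}
\label{sec:rewriting}

\subsection{Rewriting string diagrams}

We write composition in diagrammatic order. A \emph{diagram} is a morphism of the free strict monoidal category on a finite signature.

\begin{definition}[Rewriting system]
A \emph{rewriting system} is a finite set of rules $\ell\to r$ between parallel diagrams. Its steps are
\[ f;(1_X\otimes \ell\otimes 1_Y);g \;\to\; f;(1_X\otimes r\otimes 1_Y);g, \]
for all objects $X,Y$ and diagrams $f,g$ of suitable types.
It is \emph{convergent} if it is terminating and confluent on all diagrams.
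It \emph{presents} the quotient of the free monoidal category by the equations $\ell=r$.
\end{definition}

These are the finite 3-polygraphs with one 0-cell \cite{burroni,polybook}.
We will use Newman's lemma: a terminating relation is confluent if any two one-step successors of an element have a common reduct \cite{newman}.

\subsection{Two wires: words that slide past a token}

In Rom\'an's construction, a box that touches the runtime wire is effectful, and a box that avoids it is pure and slides freely along it \cite{roman}. We need only the smallest signature in which both occur.

\begin{definition}[Two-wire system]
A \emph{two-wire signature} has two objects, the \emph{runtime} $R$ and the \emph{data} $D$, and three finite sets of generators:
\begin{itemize}
\item \emph{tokens}, $p\colon R\to R$, forming a set $P$;
\item \emph{letters}, $x\colon D\to D$, forming a set $\Gamma$;
\item \emph{walls}, $w\colon R\otimes D\to R\otimes D$, forming a set $W$.
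\end{itemize}
Its \emph{traces} are the elements of the monoid
\[ \Tr = (P\sqcup\Gamma\sqcup W)^{*}\,/\,(px=xp \text{ for } p\in P,\ x\in\Gamma). \]
A \emph{two-wire system} is a finite set of rules $\ell\to r$ between traces, with steps $y\ell z\to yrz$ for $y,z\in\Tr$. Its \emph{monoid} is the quotient of $\Tr$ by the equations $\ell=r$.
\end{definition}

Two-wire systems are trace rewriting systems \cite{diekert}. They are also rewriting systems on diagrams.

\begin{lemma}
\label{lem:diagrams}
Traces are the diagrams $R\otimes D\to R\otimes D$. A two-wire system is convergent on traces if and only if it is convergent on all diagrams. Its monoid is the endomorphism monoid of $R\otimes D$ in the monoidal category that it presents. See Appendix~\ref{app:diagrams}.
\end{lemma}

Every trace can be written uniquely as $c_0w_1c_1\cdots w_nc_n$, with walls $w_k$ and \emph{cells} $c_k\in P^{*}\times\Gamma^{*}$.
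Deleting everything but the letters gives its \emph{data word}.
Its \emph{skeleton} records the sequence of walls and the number of tokens in each cell.

A token that is alone in its cell touches both walls of that cell, however many letters lie between them (Figure~\ref{fig:cell}). Two steps that are arbitrarily far apart on the data wire can therefore compete for the same token. This cannot happen with words.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[y=0.8cm,box/.style={draw=black,fill=white,minimum size=5.5mm,inner sep=1pt}]
\draw[red,thick] (0,1) node[left]{$R$} -- (8,1);
\draw (0,0) node[left]{$D$} -- (8,0);
\node[box] at (0.8,0) {$x$};
\draw[fill=white] (1.6,-0.4) rectangle (2.2,1.4); \node at (1.9,0.5) {$\wL$};
\node[box,circle] at (4,1) {$p$};
\node[box] at (3,0) {$u_1$}; \node[fill=white] at (4,0) {$\cdots$}; \node[box] at (5,0) {$u_n$};
\draw[fill=white] (5.8,-0.4) rectangle (6.4,1.4); \node at (6.1,0.5) {$\wH$};
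\node[box] at (7.2,0) {$y$};
\end{tikzpicture}
\caption{The trace $x\,\wL\,p\,u_1\cdots u_n\,\wH\,y$ has both $x\,\wL\,p$ and $p\,\wH\,y$ as factors.}
\label{fig:cell}
\end{figure}

\section{Decidable Monoids are Convergent with a Runtime}
\label{sec:universal}

Fix a monoid $M=\langle A\mid E\rangle$ with decidable word problem, where $A$ is finite and $E$ is a finite symmetric set of relations.
Let $\nu(m)\in A^{*}$ be the shortlex-least word representing $m\in M$. We also write $\nu(u)$ when $u\in A^{*}$ represents $m$. This function is computable.

It is easy to compute $\nu$ by rewriting between two end markers. The difficulty is that a rule cannot know that a marker is really at the end.
Any factor of a product starts to compute on its own, and it may be halfway through when it notices its neighbours.
We will let a wall that notices a neighbour interrupt the computation through the runtime.

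\subsection{A machine that can be interrupted}

\begin{definition}[Machine]
A \emph{machine} has a finite alphabet $\Gamma\supseteq A$, a homomorphism $\pi\colon\Gamma^{*}\to A^{*}$ fixing $A$, a finite set $Q$ of \emph{working states} containing a state $q_0$, and a final state $d\notin Q$.
A configuration is a triple $(u,q,v)$ with $u,v\in\Gamma^{*}$ and $q\in Q\cup\{d\}$; we picture the head between $u$ and $v$.
There are finitely many instructions, of two kinds, with $q\in Q$ and $q'\in Q\cup\{d\}$.
\begin{itemize}
\item A \emph{move} $(u,q,v)\mapsto(u',q',v')$ turns any $(yu,q,vz)$ into $(yu',q',v'z)$.
\item A \emph{test} $q\mapsto q'$ turns any $(\varepsilon,q,z)$ into $(\varepsilon,q',z)$.
\end{itemize}
At most one instruction may apply to each configuration.
\end{definition}

A machine can detect the left end of its tape, but not the right end.
The next lemma adapts Davis's machines that halt from every configuration \cite{davis}, which were brought into rewriting by Bauer and Otto \cite{bauerotto}.

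\begin{lemma}
\label{lem:machine}
There exists a machine with the following properties.
\begin{enumerate}
\item[\textup{(M1)}] Every move $(u,q,v)\mapsto(u',q',v')$ satisfies $\pi(uv)=\pi(u'v')$ in $M$.
\item[\textup{(M2)}] No configuration has an infinite run.
\item[\textup{(M3)}] For all $u,v\in\Gamma^{*}$, the run from $(u,q_0,v)$ ends in $(\nu(\pi u),d,v)$.
\end{enumerate}
See Appendix~\ref{app:machine}.
\end{lemma}

Property (M1) is what makes interruption safe: even in a meaningless configuration, no step changes the element of $M$ written on the tape.

\subsection{The runtime system}

\begin{definition}[Runtime system]
The \emph{runtime system} $\Sys$ of $M$ has as letters the alphabet $\Gamma$ of this machine. It has two walls, the \emph{left wall} $\wL$ and the \emph{head} $\wH$. Its tokens are
\begin{itemize}
\item the \emph{working} tokens $q\in Q$;
\item a \emph{waiting} token $\overline q$ for each $q\in Q$;
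\item two \emph{idle} tokens, $s$ (stale) and $d$ (done).
\end{itemize}
We put $\overline d=d$. The rules are those of Figure~\ref{fig:rules}.
We call (E1)--(E3) \emph{executions}, (A1)--(A2) \emph{absorptions}, and (C1)--(C7) \emph{collisions}. A \emph{repair} is an absorption or a collision.
\end{definition}

\begin{figure}[ht]
\[
\begin{array}{lrcll}
\text{(E1)} & q\,u\,\wH\,v &\to& \overline{q'}\,u'\,\wH\,v' & \text{for each move } (u,q,v)\mapsto(u',q',v')\\
\text{(E2)} & \wL\,q\,\wH &\to& \wL\,\overline{q'}\,\wH & \text{for each test } q\mapsto q'\\
\text{(E3)} & \wL\,\overline q &\to& \wL\,q & \text{for each } q\in Q,\ \text{ and also }\ \wL\,s\to\wL\,q_0
\end{array}
\]
\[
\begin{array}{lrcl@{\qquad\qquad}lrcl}
\text{(A1)} & x\,\wL\,p &\to& \wL\,s\,x & \text{(A2)} & i\,\wH\,x &\to& s\,x\,\wH\\[1ex]
\text{(C1)} & \wL\,\wL\,p &\to& \wL\,s & \text{(C4)} & \wH\,\wL\,p &\to& \wL\,s\,\wH\\
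\text{(C2)} & p\,\wL &\to& \wL\,s & \text{(C5)} & i\,\wH\,w &\to& \wL\,s\,\wH\\
\text{(C3)} & \wL\,p\,p' &\to& \wL\,s & \text{(C6)} & \wH\,p &\to& \wL\,s\,\wH\\
 & & & & \text{(C7)} & p\,p'\,\wH &\to& \wL\,s\,\wH
\end{array}
\]
\caption{The runtime system. Here $x$ is any letter, $w$ any wall, $p$ and $p'$ any tokens, and $i$ any idle token.}
\label{fig:rules}
\end{figure}

The trace $\wL\,q\,u\,\wH\,v$ stands for the configuration $(u,q,v)$.
After each instruction the token waits, and only a left wall can wake it. A head with no left wall is therefore harmless.
The walls move outwards by absorbing letters, and they merge when they collide.
Every repair leaves a stale token, which makes the machine start again.
Rule (A1) does so whatever the machine is doing, and wherever its head is.

The \emph{value} of a trace, $\val(t)\in M$, is the element represented by the image under $\pi$ of its data word.
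This defines a homomorphism $\val\colon\Tr\to M$. Repairs do not change the data word, so by (M1) every step preserves the value.
For $m\in M$, the trace
\[ [m] = \wL\,d\,\nu(m)\,\wH \]
is irreducible and has value $m$.

\begin{definition}
A trace is \emph{bare} if it has the form $p\,u\,\wH\,v$, for a token $p$ and words $u,v\in\Gamma^{*}$.
It is \emph{live} if it contains a token and a head, and it is not bare.
\end{definition}

\begin{lemma}
\label{lem:termination}
The runtime system terminates. See Appendix~\ref{app:termination}.
\end{lemma}

\begin{lemma}[Restart]
\label{lem:restart}
Every live trace $t$ that contains a stale token reduces to $[\val(t)]$. See Appendix~\ref{app:confluence}.
\end{lemma}

\begin{lemma}
\label{lem:local}
Any two one-step successors of a trace have a common reduct. See Appendix~\ref{app:confluence}.
\end{lemma}

The idea behind the last lemma is that a competition for a token can involve the machine only when enough walls are present to enclose the whole trace. The winner of the competition then does not matter, because either outcome restarts the machine on a word with the same value.

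\subsection{Universality}

If $e$ is a central idempotent of a monoid $N$, then $eN$ is a monoid with identity $e$.

\begin{theorem}[Convergence with a runtime]
\label{th:universal}
A monoid $M$ is finitely presented and has decidable word problem if and only if there exist a convergent two-wire system, with monoid $N$, and a central idempotent $e\in N$ such that
\[ M\cong eN. \]
\end{theorem}

\begin{proof}
Let $M$ be finitely presented with decidable word problem.
Its runtime system is finite. It is convergent by Lemmas~\ref{lem:termination} and~\ref{lem:local} and Newman's lemma.
Let $N$ be its monoid and let $e$ be the class of $\wL\,s\,\wH$.
For every trace $t$, both $\wL\,s\,\wH\,t$ and $t\,\wL\,s\,\wH$ are live and contain a stale token. By Lemma~\ref{lem:restart},
\[ et=[\val(t)]=te \quad\text{in } N. \]
So $e$ is central. Taking $t=\varepsilon$ and $t=\wL\,s\,\wH$ gives $e=[1]=ee$.
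The value descends to a homomorphism $eN\to M$. It is surjective because $A\subseteq\Gamma$, and it is injective because $et$ is determined by $\val(t)$.

Conversely, let $N$ be the monoid of a convergent two-wire system. It is finitely presented, by the rules and the commutations. A trace has finitely many spellings, so normal forms are computable and $N$ has decidable word problem.
The map $n\mapsto en$ identifies $eN$ with the quotient of $N$ by the single relation $e=1$. Hence $eN$ is finitely presented, and two words $u,v$ are equal in it exactly when $eu=ev$ in $N$.
\end{proof}

For the finitely generated case we use a theorem of Birget \cite{birget}: every finitely generated semigroup with decidable word problem embeds into a finitely presented semigroup with decidable word problem.

\begin{corollary}[Embedding]
\label{cor:embedding}
A finitely generated semigroup has decidable word problem if and only if it embeds into a monoid presented by a finite convergent trace rewriting system.
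In that case, it also embeds into an endomorphism monoid of a monoidal category with a finite convergent presentation.
\end{corollary}

\begin{proof}
Apply Birget's theorem, adjoin an identity, and apply Theorem~\ref{th:universal} and Lemma~\ref{lem:diagrams}.
For the converse, normal forms decide the word problem of the ambient monoid, and hence that of any finitely generated subsemigroup.
\end{proof}

Neither the runtime nor the idempotent can be dropped from Theorem~\ref{th:universal}.
Squier proved that a monoid with a finite convergent presentation on words has type left-$\mathrm{FP}_3$, so that its third integral homology group is finitely generated \cite{squier}.

\begin{corollary}[Squier's theorem fails on two wires]
\label{cor:squier}
There is a convergent two-wire system whose monoid $N$ has a homology group $H_3(N)$ that is not finitely generated. In particular, $N$ has no finite convergent presentation on words.
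Moreover, Theorem~\ref{th:universal} becomes false if two-wire systems are replaced by string rewriting systems.
\end{corollary}

\begin{proof}
Let $M$ be Stallings's group, the kernel of the map $F_2\times F_2\times F_2\to\mathbb Z$ that sends all six generators to $1$. It is finitely presented, and $H_3(M)$ is not finitely generated \cite{stallings,bieri}. It has decidable word problem, as a subgroup of a product of free groups.

Suppose that $M\cong eN$ for a central idempotent $e$ of some monoid $N$. The inclusion $eN\to N$ followed by $n\mapsto en$ is the identity.
Both maps are semigroup homomorphisms, so they induce maps on the unnormalized bar complexes with trivial coefficients. Hence $H_3(M)$ is a direct summand of $H_3(N)$.
Theorem~\ref{th:universal} provides such an $N$ on two wires, and Squier's theorem forbids one on words.
\end{proof}

\begin{remark}
We cannot ask for $e=1$. Spell each cell with its tokens first. The irreducible traces of a convergent two-wire system then form a regular language, which contains exactly one word for each element of its monoid.
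Some finitely presented monoids with decidable word problem have no such regular cross-section \cite{okk,cainmaltcev}.
\end{remark}

\section{Confluence in Props is Undecidable}
\label{sec:prop}

The runtime system is confluent for a reason that no bounded inspection reveals: the same element of $M$ always has the same normal form.
For planar diagrams, confluence is indeed undecidable, by Lemma~\ref{lem:diagrams} and the known results on length-reducing trace rewriting \cite{narendranotto,lohrey}.
The symmetric case needs a different argument. There, the data wire between two competing steps can be cut open, and the resulting smaller branching must also be resolved.

\subsection{Convex rewriting}

A \emph{prop} is a symmetric strict monoidal category whose objects are the natural numbers, with addition as tensor.
Rewriting in a free prop is defined as in Section~\ref{sec:rewriting}, with contexts that may contain symmetries.
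We use its combinatorial description \cite{bgksz2}.
Diagrams are acyclic graphs of boxes with ordered ports and a boundary. An occurrence of a left-hand side is a copy of it, injective on boxes and wires, such that no directed path leads from one of its outputs to one of its inputs. Such a copy is called \emph{convex}.

Convexity lets a rule test for the \emph{absence} of a wire. We will use this to resolve the branching exactly when the data wire is cut.

\subsection{A race for the runtime}

A \emph{counter machine} $K$ has two counters and finitely many states, including an initial state $q_0$ and a halting state $h$.
Each state $q\neq h$ either increments a counter and goes to a state $q'$, or examines a counter: if it is positive the machine decrements it and goes to $q'$, and otherwise it goes to $q''$.
It is undecidable whether $K$ halts when started with both counters at zero \cite{minsky}.

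\begin{definition}[Race system]
The signature of the \emph{race system} $\Sys_K$ consists of
\begin{itemize}
\item \emph{letters} $\ta,\tn,\tg,\tk\colon1\to1$, the last three read as new, go and kill;
\item \emph{sources} $\alpha\colon0\to2$ and $\gamma\colon0\to4$, and $\beta_q\colon0\to4$ for each state $q$;
\item \emph{sinks} $\omega\colon2\to0$ and $\zeta\colon1\to0$.
\end{itemize}
We abbreviate $\beta_q;(f_1\otimes f_2\otimes f_3\otimes f_4)$ as $\beta_q(f_1,f_2,f_3,f_4)$, and similarly for the other sources; $1$ is an identity wire.
Let $O_q(x)\colon1\to3$ be the diagram in which the first output of $\beta_q$ leads, through the letter $x$, to the first input of $\omega$, with all other ports open.
Let $C_q(x)\colon0\to2$ be the same diagram with the second output of $\beta_q$ also joined directly to the second input of $\omega$.
For all letters $x$ and $y$, the rules are the following.
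\[
\begin{array}{ll}
\text{(P1)} & \alpha(\tn,1)\to\beta_{q_0}(\tg,1,\zeta,\zeta).\\
\text{(P2)} & (\tn\otimes1);\omega\to(\tk\otimes1);\omega.\\
\text{(P3)} & \alpha(\tk,1)\to\gamma(\tk,1,\zeta,\zeta),\quad\text{and}\quad \beta_q(\tk,1,1,1)\to\gamma(\tk,1,1,1)\ \text{ for all } q.\\
\text{(P4)} & \gamma(1,x,1,1)\to\gamma,\qquad\gamma(1,1,x,1)\to\gamma,\qquad\gamma(1,1,1,x)\to\gamma.\\
\text{(P5)} & \beta_q(\tg,x,1,1)\to\beta_{q'}(\tg,1,\ta,1)\ \text{ if $q$ increments the first counter;}\\
 & \beta_q(\tg,x,y,1)\to\beta_{q'}(\tg,1,1,1)\ \text{ and }\ \beta_q(\tg,x,\zeta,1)\to\beta_{q''}(\tg,1,\zeta,1)\ \text{ if $q$ examines it;}\\
 & \text{and likewise, on the fourth wire, for the second counter.}\\
\text{(P6)} & O_q(\tg)\to O_q(\tk)\ \text{ for all } q.\\
\text{(P7)} & C_q(\tg)\to C_q(\tk)\ \text{ for all } q\neq h.
\end{array}
\]
\end{definition}

The first wire is the runtime, and (P1) and (P2) compete for the token $\tn$ on it.
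If the source wins, it simulates $K$ and spends one letter of the second wire on each instruction.
It concedes when these letters run out (P7), or when its second wire does not lead to its rival (P6). It fails to concede only if $K$ halts.

\begin{lemma}
\label{lem:race}
The race system $\Sys_K$ terminates for every $K$. If $K$ does not halt, then $\Sys_K$ is confluent. See Appendix~\ref{app:race}.
\end{lemma}

\begin{theorem}
\label{th:prop}
Confluence is undecidable for finite terminating rewriting systems in free props. This holds for single-sorted signatures and connected left-hand sides.
\end{theorem}

\begin{proof}
The system $\Sys_K$ is computable from $K$ and has connected left-hand sides. By Lemma~\ref{lem:race}, it remains to show that it is not confluent when $K$ halts.
Suppose that $K$ halts after exactly $n$ instructions, with counters $j_1$ and $j_2$, and consider $\alpha(\tn,\ta^{n});\omega$.
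Rules (P2), (P3) and (P4) reduce it to the first diagram below, and rules (P1) and (P5) reduce it to the second:
\[ \gamma(\tk,1,\zeta,\zeta);\omega, \qquad\qquad \beta_h(\tg,\,1,\,\ta^{j_1};\zeta,\,\ta^{j_2};\zeta);\omega. \]
Both are irreducible. In the second, (P5) and (P7) have no instance for $h$, and (P6) does not apply because a wire leads from the second output of $\beta_h$ to the second input of $\omega$.
\end{proof}

\section{Conclusions}

A runtime wire lets two distant rewriting steps compete for one token. This is enough to make convergent rewriting universal for decidable monoids, and it makes confluence undecidable even in the symmetric setting.

The embedding question for plain words remains open. The proof of Corollary~\ref{cor:squier} shows that a positive answer there cannot exhibit every monoid as a retract, as ours does.
We also leave open whether the embedding of Corollary~\ref{cor:embedding} can always be chosen to preserve the identity.

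\paragraph{Related work.}
The closest universality result is due to Dei\ss{} \cite{deiss}, who embeds every finitely generated monoid with decidable word problem into a monoid with a finite canonical \emph{conditional} presentation.
Our rules have no conditions, and they converge on every diagram under every strategy.
For groups, a recent preprint gives embeddings into simple groups of type $F_\infty$ \cite{openai}. That is a necessary condition for having a finite convergent presentation, but it does not supply one.

Lafont \cite{lafont} found that a finite system on diagrams can have infinitely many critical branchings; see also Mimram \cite{mimram}.
Guiraud and Malbos \cite{guiraudmalbos} used this to give a finite convergent 3-polygraph without finite derivation type. Corollary~\ref{cor:squier} is an analogue for the homology of an endomorphism monoid.
Narendran and Otto \cite{narendranotto} and Lohrey \cite{lohrey} exploited unbounded overlaps of traces to prove undecidability; in Section~\ref{sec:universal} we use the same phenomenon to obtain convergence.
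Theorem~\ref{th:prop} follows the pattern of the undecidability results for ground confluence \cite{kno} and for graph rewriting without interfaces \cite{plump}. Its additional ingredient is rule (P6), which resolves every instance of the race in which the data wire is open.

\appendix

\section{Traces as diagrams}
\label{app:diagrams}

\begin{proof}[Proof of Lemma~\ref{lem:diagrams}]
All generators are endomorphisms, so every diagram is an endomorphism of some word $X$ in $R$ and $D$.
The monoid of these endomorphisms is generated by the whiskered generators. Its only relations are those of the interchange law, which say that generators on disjoint wires commute.

Occurrences of $R\otimes D$ in $X$ cannot overlap. Split $X$ into these occurrences and the remaining single wires.
Each generator lies within one of these blocks. The endomorphism monoid of $X$ is therefore a finite product of copies of $\Tr$, $P^{*}$ and $\Gamma^{*}$; for $X=R\otimes D$ it is $\Tr$.
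Rules have type $R\otimes D\to R\otimes D$, so a step on diagrams is exactly a step on one of the factors $\Tr$.
A finite product of convergent relations, rewritten one factor at a time, is convergent. The remaining claims are the case $X=R\otimes D$.
\end{proof}

\section{The machine}
\label{app:machine}

\begin{proof}[Proof of Lemma~\ref{lem:machine}]
For $u\in A^{*}$, let $\delta(u)$ be the least number of applications of relations that lead from $u$ to $\nu(u)$. Breadth-first search computes $\delta$.
There is therefore a deterministic Turing machine $T$, with one tape of positions $0,1,2,\dots$, that halts on each input $u$ as follows.
If $\delta(u)=0$, it halts in a state called \emph{normal}.
Otherwise, it halts in a state that names a relation $(\ell,r)\in E$, with its head at position $|y|$, where $u=y\ell z$ and $\delta(yrz)<\delta(u)$.
We simulate $T$ on a separate track, with a bounded supply of fuel.

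\smallskip\noindent\emph{Alphabet.}
The alphabet $\Gamma$ consists of $A$, a marker $\#$, and \emph{squares}.
A square holds a \emph{content} in $A\cup\{\varepsilon\}$, a tape symbol of $T$, possibly a state of $T$, and possibly a unit of fuel.
The map $\pi$ erases $\#$ and sends each square to its content.

\smallskip\noindent\emph{Passes.}
A \emph{pass} has two phases. First, it moves the head to the left until the test succeeds, deleting every $\#$ that it crosses.
The word from there up to the first $\#$ is called the \emph{tape}.
Second, it scans the tape from left to right, using finite control and bounded lookahead.
Each move of the scan, until it reaches the $\#$, replaces a nonempty window on the right of the head by a word on its left.
Lookahead stops at the first $\#$, so nothing beyond it is read or changed.
From any configuration, a pass either ends or gets stuck after finitely many instructions.

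\smallskip\noindent\emph{Routines.}
The state $q_0$ inserts $\#$ on the right of the head and calls \textsc{Clean}; it is never entered again.
Each of the following routines takes a bounded number of passes. We write $w$ for the current tape.
\begin{itemize}
\item \textsc{Clean}. Replace $w$ by $\pi(w)$ and call \textsc{Reset}.
\item \textsc{Reset}. If a symbol erased by $\pi$ precedes a symbol that is not erased, call \textsc{Clean}.
Otherwise, turn each symbol into a square with the same image under $\pi$, and append one square of empty content.
Write on these squares the initial configuration of $T$ on the input $\pi(w)$, give each of them a unit of fuel, and call \textsc{Step}.
\item \textsc{Step}. Call \textsc{Reset} unless the tape consists of squares, exactly one of them holds a state, and at least one holds fuel. Otherwise, remove one unit of fuel and look at the state.
\begin{itemize}
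\item If it is not halting, perform one transition of $T$ and call \textsc{Step}; call \textsc{Reset} instead if the transition would leave the tape.
\item If it is \emph{normal}, call \textsc{Finish}.
\item If it names $(\ell,r)$, check whether the contents of the $|\ell|$ squares starting at that position spell $\ell$. If they do, replace these squares by $r$ in a single move. In either case, call \textsc{Clean}.
\end{itemize}
\item \textsc{Finish}. Replace $w$ by $\pi(w)$, leaving it on the left of the head. Delete the $\#$ and enter $d$.
\end{itemize}

Every move preserves the image under $\pi$ of its window, except for those that apply a relation of $E$. This proves (M1).

Consider a run that calls \textsc{Clean} or \textsc{Reset} with a tape $w$ followed by $\#$, and put $u=\pi(w)$.
After at most one \textsc{Clean}, every \textsc{Reset} starts a faithful simulation of $T$ on $u$, with one more square and one more unit of fuel than the previous one.
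One of these simulations reaches the halting state.
Then either $u=\nu(u)$ and the machine finishes, or it calls \textsc{Clean} with a smaller $\delta$ and the same element of $M$.
By induction on $\delta(u)$, the run ends in state $d$. It leaves $\nu(u)$ on the left of the head, and on the right whatever followed the $\#$. This proves (M3).

Finally, an infinite run from any configuration would complete infinitely many passes, and so there would be a $\#$ at the end of its tape.
It could not call \textsc{Finish}. It could not call only \textsc{Step}, which consumes fuel.
So it would call \textsc{Clean} or \textsc{Reset}, and we have just shown that it would then end. This proves (M2).
\end{proof}

\section{Termination}
\label{app:termination}

\begin{proof}[Proof of Lemma~\ref{lem:termination}]
The tokens and walls of a trace are linearly ordered. Consider the following four numbers, compared lexicographically:
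\begin{enumerate}
\item the number of heads plus the number of tokens;
\item the number of pairs formed by a head and a later token;
\item the number of left walls;
\item the number of pairs formed by a head or a token, and a later left wall.
\end{enumerate}
Each collision decreases this tuple.
The first entry to change is the first for (C3), (C7), and (C5) with $w=\wH$. It is the second for (C4) and (C6), the third for (C1), and the fourth for (C2) and for (C5) with $w=\wL$.
Executions and absorptions preserve the skeleton, and hence the tuple.
It is therefore enough to exclude an infinite reduction without collisions.

In such a reduction the skeleton is fixed, so each token keeps its position, and each step is performed by exactly one token.
A token of the cell $c_k$ can change letters in only two ways.
\begin{itemize}
\item By (A1), it moves the last letter of $c_{k-1}$ into $c_k$, across a left wall.
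\item By (E1) or (A2), it changes the end of $c_k$ and the beginning of $c_{k+1}$, across a head.
\end{itemize}
Call a token \emph{supervised} if it is the first token of a cell that has $\wL$ on its left.

\smallskip\noindent\emph{Unsupervised tokens act finitely often.}
They can use only (E1) and (A2). Neither rule produces a working token, so each of them uses (E1) at most once.
Suppose that some of them act infinitely often, and take the rightmost one, in the cell $c_k$.
It removes infinitely many letters from $c_{k+1}$ by (A2).
Letters enter $c_{k+1}$ only through its own single use of (E1), or through the tokens of $c_{k+1}$.
Those tokens have a head on their left, so they are unsupervised and act finitely often. This is a contradiction.

\smallskip\noindent\emph{Supervised tokens act finitely often.}
Otherwise, take the leftmost token that acts infinitely often. It is supervised; let $c_k$ be its cell.
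Discard an initial segment of the reduction, so that the tokens on its left and the unsupervised tokens no longer act.
No letter then enters $c_{k-1}$, so after discarding a further segment our token no longer uses (A1).
It cannot use (E3) twice in a row. So it also uses (E1), (E2) or (A2), and it is alone in a cell that has $\wH$ on its right.

Write $\wL\,p\,u\,\wH\,v$ for this cell, its two walls, and the data word $v$ of $c_{k+1}$.
The other tokens can affect it only by deleting the last letter of $v$, using (A1) from $c_{k+2}$.
The rules used by our token inspect only a prefix of $v$, so they remain applicable if these deletions are omitted.
We obtain an infinite reduction of $\wL\,p\,u\,\wH\,v$ by executions and (A2).

Executions simulate the machine, so by (M2) the token eventually becomes idle.
From an idle token there are only two possibilities.
Rule (A2) shortens $v$ and leaves the token idle.
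If the token is $s$, rule (E3) may instead start a run, which by (M3) ends with the token $d$ and the same $v$; only (A2) can follow.
Hence $v$ is shortened infinitely often between idle moments and never lengthened, which is impossible.
\end{proof}

\section{Confluence}
\label{app:confluence}

Call a trace \emph{tidy} if no repair applies to it.

\begin{lemma}
\label{lem:tidy}
A trace with no token, or with no wall, is irreducible. A trace with a token and a wall is tidy if and only if it has one of the forms
\[ \wL\,p\,u,\qquad p\,u\,\wH\,z,\qquad \wL\,p\,u\,\wH\,z, \]
where $p$ is a token, $u\in\Gamma^{*}$, the trace $z$ has no tokens, and $z=\varepsilon$ whenever $p$ is idle.
At most one step applies to a tidy trace.
\end{lemma}

\begin{proof}
Every left-hand side contains a token and a wall. Inspection of Figure~\ref{fig:rules} shows that the three forms are tidy.

Conversely, consider a cell with a token in a tidy trace that has a wall.
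The wall on its left, if any, is $\wL$, by (C6). The wall on its right, if any, is $\wH$, by (C2).
At least one of them exists, so the cell has only one token, by (C3) and (C7).
If it has $\wL$ on its left, the previous cell is empty, by (A1) and (C2), and no wall precedes that cell, by (C1) and (C4).
So every cell with a token is preceded by nothing or by a single $\wL$. Two different cells with tokens cannot both satisfy this, so there is only one token.
If it is idle and has $\wH$ on its right, nothing follows that head, by (A2) and (C5).

Finally, only executions apply to a tidy trace. A waiting or stale token can use only its own instance of (E3), and $d$ can use no execution. A working token can use at most one instance of (E1) or (E2), because the machine is deterministic.
\end{proof}

\begin{lemma}
\label{lem:live}
Every successor of a live trace is live.
\end{lemma}

\begin{proof}
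Every right-hand side contains a token, and it contains a head whenever the left-hand side does.
If the successor were bare, the rule used would have no $\wL$ on its right-hand side. It would then be (E1) or (A2). These preserve the skeleton, so the original trace would be bare.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:restart}]
Apply repairs until none applies; this is possible by Lemma~\ref{lem:termination}.
Every repair has $s$ on its right-hand side, so the result still contains a stale token. It is live by Lemma~\ref{lem:live}.
By Lemma~\ref{lem:tidy}, it is $\wL\,s\,u\,\wH$ for some $u\in\Gamma^{*}$.
By (E3) and (M3), this reduces to $\wL\,d\,\nu(\pi u)\,\wH$. Steps preserve values, so this last trace is $[\val(t)]$.
\end{proof}

The next lemma says that the machine cannot make a pending repair disappear for good.

\begin{lemma}
\label{lem:persist}
If $t$ is not tidy and $t\to t'$ is an execution, then $t'$ reduces, by zero or more executions, to a trace that is not tidy.
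\end{lemma}

\begin{proof}
We may assume that $t'$ is tidy. It has a token and a wall, so it has one of the forms of Lemma~\ref{lem:tidy}.
An execution preserves the skeleton, and it changes only its token and the letters in that token's cell and the next one.
So $t$ has the same form, except that its token may be idle while $z\neq\varepsilon$. Since $t$ is not tidy, this exception must occur.
The only execution with an idle token is $\wL\,s\to\wL\,q_0$. Hence $t'=\wL\,q_0\,u\,\wH\,z$ with $z\neq\varepsilon$.
By (M3), this reduces to $\wL\,d\,\nu(\pi u)\,\wH\,z$, which is not tidy.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $t$ have two distinct successors. By Lemma~\ref{lem:tidy}, it is not tidy, and it has a token and a wall.
Every successor of $t$ then reduces to a trace that contains a stale token.
Indeed, a successor by a repair already contains one. A successor by an execution reduces to a trace that is not tidy, by Lemma~\ref{lem:persist}, and one repair then produces a stale token.
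There are three cases.
\begin{itemize}
\item \emph{The trace $t$ is bare.} Only (E1) can apply if its token is working, and only (A2) if it is idle. Nothing applies if it is waiting. So there is at most one successor, and this case does not occur.
\item \emph{The trace $t$ is live.} By Lemmas~\ref{lem:live} and~\ref{lem:restart}, every successor reduces to $[\val(t)]$.
\item \emph{The trace $t$ has no head.} Only (E3), (A1), (C1), (C2) and (C3) can ever apply. They preserve the data word $u$, the absence of heads, and the presence of a left wall.
Reduce a successor until it contains a stale token, and then apply repairs until it is tidy. By Lemma~\ref{lem:tidy}, the result is $\wL\,s\,u$, whichever successor we chose.\qedhere
\end{itemize}
\end{proof}

\section{The race system}
\label{app:race}

\begin{proof}[Proof of Lemma~\ref{lem:race}]
Sources have no inputs and sinks have no outputs, so the wires and letters of any diagram split into \emph{lines}.
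A line starts at a source or at the boundary, passes through a word of letters, and ends at a sink or at the boundary. Every directed path follows a single line.
No rule changes the endpoints of a line, if we identify a source with its replacement. The only lines ever created join a source to a fresh $\zeta$.

Every left-hand side except that of (P6) has no inputs or no outputs, so each copy of it is convex.
A copy of $O_q(\tg)$ is an occurrence exactly when no line leads from its $\beta_q$ to the second input of its $\omega$. No step changes this condition.

\smallskip\noindent\emph{Termination.}
Compare lexicographically the following five numbers: the number of sources $\alpha$; the number of sources $\beta_q$; the total number of letters on the second lines of the sources $\beta_q$; the number of letters; and the number of letters $\tn$ or $\tg$.
Each step decreases this tuple. The first entry to change is the first or the second for (P1) and (P3), the third for (P5), the fourth for (P4), and the fifth for (P2), (P6) and (P7).

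\smallskip\noindent\emph{Confluence.}
Assume that $K$ does not halt. By Newman's lemma, it is enough to join the results of any two distinct occurrences of rules.
If they share no box, each survives the other and the two steps commute. Suppose that they share a box.

First, suppose that neither is an occurrence of (P2). Each then contains exactly one source. Its letters and its $\zeta$ lie on lines from that source, and so does the first input of its $\omega$. So the two occurrences have the same source.
\begin{itemize}
\item At a source $\alpha$, the first letter of the first line determines the rule. This case does not occur.
\item At a source $\gamma$, the two steps erase letters on different lines, and they commute.
\item At a source $\beta_q$, the first letter of the first line separates (P3) from the other rules. At most one instance of (P5) applies, and (P7) excludes both (P5) and (P6). So the two steps are (P5) and (P6).
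Rule (P6) still applies after (P5). On both sides, (P3) and (P4) then replace the source by $\gamma$ and erase all the letters on its last three lines. The results agree.
\end{itemize}

Now suppose that one of them is an occurrence of (P2). Its $\omega$ has $\tn$ on its first input, so that $\omega$ belongs to no other occurrence. The shared box is therefore the letter $\tn$.
If it is the letter $x$ or $y$ erased by (P4) or (P5), then erasing it after it has become $\tk$ gives the same result.

The only remaining case is the race between (P1) and (P2).
After (P2), rules (P3) and (P4) lead to a diagram $G$ in which the source has become $\gamma(\tk,1,\zeta,\zeta)$ and its second line has no letters.
After (P1), there are two possibilities.
\begin{itemize}
\item If the second line of the source does not end at the same $\omega$, then (P6) applies, and (P3) and (P4) lead to $G$.
\item Otherwise, let $n$ be the number of letters on that line. Rule (P5) simulates the first $n$ instructions of $K$, starting from zero counters, and empties the line. Since $K$ does not halt, the state reached is not $h$. So (P7) applies, and (P3) and (P4) again lead to $G$.\qedhere
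\end{itemize}
\end{proof}

\end{document}
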